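\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ae}{{A^{\mathsf{e}}}}
\newcommand{\Be}{{B^{\mathsf{e}}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{An Elementary Proof of the Calabi-Yau Untwisting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A twisted Calabi-Yau algebra $A$ satisfies the Calabi-Yau condition up to an automorphism $\sigma$. Goodman and Kr\"ahmer showed that the twist disappears on passing to either of the smash products $A\rtimes_\sigma\N$ and $A\rtimes_\sigma\Z$. We give a short proof which treats both algebras at once and works over any field. It uses only projective resolutions, dual bases and one long exact sequence.
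\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A twisted Calabi-Yau algebra is a homologically smooth algebra $A$ which, as a bimodule, is its own derived dual up to a shift and a twist by some $\sigma\in\Aut(A)$:
\begin{equation}\label{cy}
\Ext^i_\Ae(A,\Ae)\cong
\begin{cases} A_\sigma, & i=d,\\ 0, & i\neq d.\end{cases}
\end{equation}
Taking $\sigma=\id$ gives the Calabi-Yau algebras of Ginzburg \cite{Ginzburg}. Our conventions are fixed in Section~\ref{prelim}.

By work of Liu, Wang and Wu \cite{LWW}, the smash product $A\rtimes_\sigma\N$ is again twisted Calabi-Yau, for an automorphism that fixes $A$ and multiplies the new variable by a unit. Goodman and Kr\"ahmer \cite{GK} showed that this unit is $1$, using Van den Bergh duality and the homotopy formula for paracyclic modules. They then reached $A\rtimes_\sigma\Z$ through Farinati's localisation theorem \cite{Farinati}. The statement for $\N$ is also a special case of Keller's theorem on Calabi-Yau completions of dg categories \cite{Keller,Erratum}, and Su\'arez-\'Alvarez \cite{SA} considered arbitrary invertible dualising bimodules. Our purpose is to prove the result of \cite{GK} without any of these tools:

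\begin{thm}[Goodman--Kr\"ahmer]\label{main}
If $A$ is $\sigma$-twisted Calabi-Yau of dimension $d$, then both $A\rtimes_\sigma\N$ and $A\rtimes_\sigma\Z$ are Calabi-Yau of dimension $d+1$.
\end{thm}

Either smash product is the cokernel of a difference $\lambda-\rho$ of two bimodule maps. Following Keller, we show that this difference is minus its own dual. The simplification lies in how that is checked. We dualise $\lambda$ and $\rho$ on two \emph{different} resolutions, chosen so that each map has an obvious lift. Comparing the two answers then comes down to the identity $qa=aq$ modulo commutators.

Section~\ref{prelim} sets up the notation. In Section~\ref{duality} we write down the fundamental class of $A$ on three resolutions, which is the key step, and describe the duality isomorphisms we need. Section~\ref{smash} contains the proof of the theorem, followed by a comparison with the earlier arguments.

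\section{Preliminaries}\label{prelim}

\subsection{Conventions}
Algebras are unital and associative over an arbitrary field $\kk$, and $\otimes$ means $\otimes_\kk$. Put $\Ae=A\otimes A^{\mathsf{op}}$. An $A$-bimodule is regarded as a left and as a right $\Ae$-module via
\[(a\otimes b)m=amb,\qquad m(a\otimes b)=bma.\]
We write $M_\natural=M\otimes_\Ae A$ for the quotient of a bimodule $M$ by the span of all $am-ma$. Then
\[(M\otimes_AN)_\natural=M\otimes_\Ae N\cong N\otimes_\Ae M=(N\otimes_AM)_\natural\]
by the flip $m\otimes n\mapsto n\otimes m$. For complexes, the differential of $m\otimes n$ is $\partial m\otimes n+(-1)^{|m|}m\otimes\partial n$, and the flip carries the sign $(-1)^{|m||n|}$.

\subsection{Twisted Calabi-Yau Algebras}
For $\sigma\in\Aut(A)$, let $A_\sigma$ denote $A$ with the bimodule structure $a\cdot m\cdot b=am\sigma(b)$.

\begin{defn}
An algebra $A$ is \emph{homologically smooth} if it has a finite resolution by finitely generated projective bimodules. It is \emph{$\sigma$-twisted Calabi-Yau of dimension $d$} if moreover \eqref{cy} holds as right $\Ae$-modules, and \emph{Calabi-Yau} if one can take $\sigma=\id$.
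\end{defn}

\subsection{Hochschild Homology}
If $X$ is any projective resolution of a bimodule $U$, then $X_\natural$ computes the Hochschild homology $H_\bullet(A,U)=\Tor^\Ae_\bullet(U,A)$. Evaluating a cocycle $g\colon X_d\to M$ on a cycle $z\in(X_d)_\natural$ defines a pairing
\begin{equation}\label{pairing}
\Ext^d_\Ae(U,M)\otimes H_d(A,U)\longrightarrow M_\natural,\qquad \langle[g],[z]\rangle=g(z).
\end{equation}
Indeed, $g(z)=0$ if $g$ is a coboundary or $z$ is a boundary. The pairing is independent of $X$, since $(g\circ\phi)(z)=g(\phi(z))$ for any comparison map $\phi$ between resolutions.

\section{Dual Bases and the Fundamental Class}\label{duality}

From now on $A$ is $\sigma$-twisted Calabi-Yau of dimension $d$, and $U=\Ext^d_\Ae(A,\Ae)$.

\subsection{The Dual Resolution}
Write $(-)^\vee=\Hom_\Ae(-,\Ae)$, and let $(P,\partial)$ be a finite resolution of $A$ by finitely generated projective bimodules. We may assume that $P_i=0$ for $i>d$. For if $P$ has length $n>d$, then $P_{n-1}^\vee\to P_n^\vee$ is onto by \eqref{cy}, hence splits. So $P_n\to P_{n-1}$ is split injective, and passing to its cokernel shortens $P$.

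By \eqref{cy} again, the bimodules and maps
\[Q_n=P_{d-n}^\vee,\qquad (-1)^n\partial^\vee\colon Q_n\to Q_{n-1}\]
form a resolution $Q$ of $U$ by finitely generated projective bimodules. We denote the two augmentations by $p\mapsto\bar p\in A$ and $q\mapsto\bar q\in U$. They are zero in positive degrees.

By the dual basis lemma, $P_i^\vee\otimes_\Ae M\cong\Hom_\Ae(P_i,M)$ for every bimodule $M$. Let $c_i\in P_i^\vee\otimes_\Ae P_i$ correspond to $\id_{P_i}$. Suppressing the summation index, write
\[c=c_0+\dots+c_d=\sum q\otimes p\ \in\ Q\otimes_\Ae P=(Q\otimes_AP)_\natural,\qquad |q|+|p|=d.\]
This \emph{Casimir element} is a cycle. Indeed, $(\id\otimes\partial)c_i$ and $(\partial^\vee\otimes\id)c_{i-1}$ both correspond to $\partial\colon P_i\to P_{i-1}$, and they enter the boundary of $c$ with the opposite signs $(-1)^{d-i}$ and $(-1)^{d-i+1}$.

\subsection{Three Forms of the Fundamental Class}
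The complexes $U\otimes_AP$, $Q\otimes_AP$, $P\otimes_AQ$ and $P\otimes_AU$ are also projective resolutions of $U$. Their terms are projective bimodules because $U$ and the $Q_n$ are projective as left and as right $A$-modules. They resolve $U$ because $P\to A$ is a homotopy equivalence of complexes of left, and of right, $A$-modules.

\begin{lem}\label{key}
The three elements
\[\sum\bar q\otimes p\in(U\otimes_AP)_\natural,\qquad
\sum q\bar p\in Q_\natural,\qquad
\sum p\otimes\bar q\in(P\otimes_AU)_\natural\]
are cycles representing one and the same class $\omega\in H_d(A,U)$.
\end{lem}

\begin{proof}
The augmentations give chain maps lifting $\id_U$,
\[U\otimes_AP\longleftarrow Q\otimes_AP\longrightarrow Q\longleftarrow P\otimes_AQ\longrightarrow P\otimes_AU.\]
Apply $(-)_\natural$. The first two maps send the cycle $c$ to $\sum\bar q\otimes p$ and $\sum q\bar p$. The last two send its flip $\sum(-1)^{|p||q|}p\otimes q$ to $\sum\bar pq$ and $\sum p\otimes\bar q$; no signs remain, since only terms with $|p|=0$ or $|q|=0$ survive. Finally, $q\bar p=\bar pq$ in $Q_\natural$.
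\end{proof}

\subsection{Duality}
The next lemma is the usual duality for finitely generated projective modules, which also underlies \cite{VdB}.

\begin{lem}\label{dual}
There are isomorphisms, natural in the bimodule $M$,
\begin{align*}
\alpha&\colon\Ext^d_\Ae(A,M)\longrightarrow U\otimes_\Ae M, & [f]&\longmapsto\sum\bar q\otimes f(p),\\
\beta&\colon\Ext^d_\Ae(U,M)\longrightarrow M_\natural, & [g]&\longmapsto\langle[g],\omega\rangle,
\end{align*}
where the cocycle $f\colon P_d\to M$ is extended by zero to $P$. If $M$ is a flat $\Ae$-module, then $\Ext^i_\Ae(A,M)$ and $\Ext^i_\Ae(U,M)$ vanish for $i\neq d$.
\end{lem}

\begin{proof}
The dual basis isomorphisms
\begin{align*}
\Hom_\Ae(P_i,M)&\cong Q_{d-i}\otimes_\Ae M, & f&\longmapsto(\id\otimes f)c_i,\\
\Hom_\Ae(Q_i,M)&\cong M\otimes_\Ae P_{d-i}, & g&\longmapsto(g\otimes\id)c_{d-i}
\end{align*}
commute with the differentials up to sign. Hence
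\[\Ext^i_\Ae(A,M)\cong\Tor^\Ae_{d-i}(U,M),\qquad \Ext^i_\Ae(U,M)\cong\Tor^\Ae_{d-i}(M,A),\]
which gives the vanishing. For $i=d$ the first map is $\alpha$, and the second sends $[g]$ to $\sum g(q)\bar p=\langle[g],\omega\rangle$.
\end{proof}

\section{The Two Smash Products}\label{smash}

\subsection{A Short Exact Sequence}
Let $B$ be either of the algebras
\[A\rtimes_\sigma\N=\bigoplus_{i\geq0}Ax^i,\qquad A\rtimes_\sigma\Z=\bigoplus_{i\in\Z}Ax^i,\qquad\text{where } xa=\sigma(a)x.\]
The powers of $x$ are a basis of $B$ as a left and as a right $A$-module. Since $a\mapsto ax$ is a bimodule isomorphism $A_\sigma\to Ax$, we may identify $U$ with $Ax\subseteq B$. For an $A$-bimodule $N$ put $FN=B\otimes_AN\otimes_AB$, so that $FA=B\otimes_AB$. Define $B$-bimodule maps $\lambda,\rho\colon FU\to FA$ by
\[\lambda(b\otimes u\otimes b')=bu\otimes b',\qquad\rho(b\otimes u\otimes b')=b\otimes ub'.\]

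\begin{lem}\label{ses}
With $\mu$ the multiplication of $B$, the following sequence is exact:
\[0\longrightarrow FU\xrightarrow{\ \lambda-\rho\ }FA\xrightarrow{\ \mu\ }B\longrightarrow0.\]
\end{lem}

\begin{proof}
As left $A$-modules, $FU$ and $FA$ have bases $x^i\otimes x\otimes x^j$ and $x^i\otimes x^j$. Label both by monomials $y^iz^j$. The sequence becomes $A\otimes-$ applied to the exact sequence
\[0\longrightarrow\kk[y,z]\xrightarrow{\ y-z\ }\kk[y,z]\xrightarrow{\ y,z\,\mapsto\,x\ }\kk[x]\longrightarrow0,\]
or to its analogue for Laurent polynomials.
\end{proof}

\subsection{The Calabi-Yau Property}

\begin{proof}[Proof of Theorem~\ref{main}]
The functor $F$ is exact, preserves finitely generated projectives and is left adjoint to restriction. So the cone of any lift $FQ\to FP$ of $\lambda-\rho$ is a finite resolution of $B$ by finitely generated projective bimodules, and $B$ is homologically smooth. Moreover, $\Ext^\bullet_\Be(FN,M)=\Ext^\bullet_\Ae(N,M)$ for every $B$-bimodule $M$. Thus Lemma~\ref{ses} yields a long exact sequence
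\begin{equation}\label{les}
\cdots\to\Ext^i_\Be(B,M)\to\Ext^i_\Ae(A,M)\xrightarrow{\ \lambda^*-\rho^*\ }\Ext^i_\Ae(U,M)\to\Ext^{i+1}_\Be(B,M)\to\cdots.
\end{equation}

The maps $\lambda$ and $\rho$ lift to chain maps $F(U\otimes_AP)\to FP$ and $F(P\otimes_AU)\to FP$, which multiply the factor $U$ into the adjacent factor $B$. Hence for a cocycle $f\colon P_d\to M$, the classes $\lambda^*[f]$ and $\rho^*[f]$ are represented by
\[u\otimes p\longmapsto uf(p)\quad\text{on }U\otimes_AP,\qquad p\otimes u\longmapsto f(p)u\quad\text{on }P\otimes_AU.\]
Lemma~\ref{key} provides a representative of $\omega$ on each of these resolutions. Evaluating on them as in \eqref{pairing} gives
\[\beta\lambda^*[f]=\sum\bar qf(p),\qquad\beta\rho^*[f]=\sum f(p)\bar q.\]
In other words, $\alpha$ and $\beta$ identify the map $\lambda^*-\rho^*$ in degree $d$ with
\begin{equation}\label{comm}
U\otimes_\Ae M\longrightarrow M_\natural,\qquad u\otimes m\longmapsto um-mu.
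\end{equation}

Now let $M$ be the left $\Be$-module $\Be$. By naturality in $M$, the maps $\alpha$, $\beta$ and those in \eqref{les} are right $\Be$-linear. So is the isomorphism
\[N\otimes_\Ae\Be\cong FN,\qquad n\otimes(b'\otimes b)\longmapsto b\otimes n\otimes b'.\]
For $N=U$ and $N=A$ it identifies the source of \eqref{comm} with $FU$ and the target with $FA$. If $m=b'\otimes b$, then $um-mu=ub'\otimes b-b'\otimes bu$, so \eqref{comm} becomes
\[b\otimes u\otimes b'\longmapsto b\otimes ub'-bu\otimes b',\]
which is $\rho-\lambda$. As $\Be$ is free over $\Ae$, Lemma~\ref{dual} and \eqref{les} show that $\Ext^i_\Be(B,\Be)=0$ for $i\neq d,d+1$, and that
\[0\longrightarrow\Ext^d_\Be(B,\Be)\longrightarrow FU\xrightarrow{\ \rho-\lambda\ }FA\longrightarrow\Ext^{d+1}_\Be(B,\Be)\longrightarrow0\]
is exact. By Lemma~\ref{ses}, $\Ext^d_\Be(B,\Be)=0$ and $\Ext^{d+1}_\Be(B,\Be)\cong B$ as right $\Be$-modules.
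\end{proof}

\begin{rem}\label{general}
The automorphism $\sigma$ served only to ensure that $U$ and $B$ are projective on each side over $A$, and to prove Lemma~\ref{ses}. Suppose that $A_\sigma$ is replaced in \eqref{cy} by any invertible bimodule $U$, and let $B$ be $\bigoplus_{n\geq0}U^{\otimes_An}$ or $\bigoplus_{n\in\Z}U^{\otimes_An}$. Projectivity still holds. So does Lemma~\ref{ses}, since the part of that sequence lying over $U^{\otimes_An}$ is $U^{\otimes_An}\otimes-$ applied to the part of the (Laurent) polynomial sequence lying over $\kk x^n$. The same proof therefore shows that $B$ is Calabi-Yau of dimension $d+1$, as stated in \cite{SA}.
\end{rem}

\begin{rem}
The closest earlier argument is Keller's. The exact sequence for tensor algebras, the use of the Casimir element and the idea that $\lambda-\rho$ is antisymmetric all come from his proof of \cite[Theorem~4.8]{Keller}. That proof uses a formalism of preduality functors on dg categories, and seeks an antisymmetric chain map whose cone is then self-dual. The erratum \cite[Section~3]{Erratum} records that the comparison of $\lambda$ with $\rho$ made there holds only in homology. The erratum also gives a second proof, which constructs a class in cyclic homology and checks its nondegeneracy on a cone; see also Yeung \cite{Yeung}. These arguments apply to dg categories and prove more than Theorem~\ref{main} for $\N$. In the present setting, Lemma~\ref{key} removes the need to transpose a lift or to dualise a cone, and the Laurent case needs no separate argument.
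\end{rem}

\begin{rem}
Up to sign conventions, $\omega$ is the fundamental class of Lambre \cite{Lambre}. Lemma~\ref{key} takes over the role played in \cite{GK} by the $\sigma$-invariance of this class, which is derived there from the paracyclic homotopy formula. The lemma is akin to the fact that the flip acts trivially on $\Tor^\Ae_\bullet(A,A)$, which lies behind the automatic symmetry of Calabi-Yau structures \cite[Appendix~C]{VdB2}.
\end{rem}

\begin{rem}
The short argument in \cite{SA} uses Van den Bergh duality, two spectral sequences and, for $\Z$, Farinati's theorem. As we read it, it starts from the inclusion of the augmentation ideal $I$ of $B=A\rtimes_\sigma\N$, and so works with $\rho$ in place of $\lambda-\rho$. The cokernel $B\otimes_A(B/I)$ of $\rho$ agrees with $B$ as a $(B,A)$-bimodule, but $x$ acts on it by zero from the right. To control both actions of $x$ one must use the difference $\lambda-\rho$ and identify its dual, as is done in \eqref{comm}.
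\end{rem}

\end{document}
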